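\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Ql{\overline{\mathbb{Q}}_{\ell}}
\def\Fl{\overline{\mathbb{F}}_{\ell}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Du Val curves with many marked points]{Du Val curves and the Brill-Noether Theorem with arbitrarily many marked points}
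\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth Brill-Noether general $n$-pointed curves of genus $g$ over number fields for all $g$ and $n$, and over $\QQ$ for $n\leq g+1$. We first show that every smooth pointed Du Val curve satisfies the pointed Brill-Noether Theorem, in any characteristic, under a torsion condition which is also necessary. We then prove that on a Brill-Noether general pointed curve $[C,p]$, any collection of distinct points in a fixed $\ell$-adic disc around $p$ is Brill-Noether general. When $\ell>g$ and the reduction is Brill-Noether general, we find the optimal radius.
\end{abstract}

\maketitle

Brill-Noether theory with marked points describes the linear series on a curve which have prescribed ramification at given points. Let $C$ be a smooth curve of genus $g\geq 1$ and let $(L,V)\in G^r_d(C)$. If $a_0<\cdots<a_r$ are the orders of vanishing at $q\in C$ of the sections in $V$, then $(a_i-i)_{i}$ is the \emph{ramification sequence} at $q$, and its sum $w(V,q)$ is the \emph{weight}. Given distinct points $q_1,\ldots,q_n$ and Schubert indices $\alpha^1,\ldots,\alpha^n$, the series with ramification at least $\alpha^i$ at each $q_i$ form a variety, all of whose components have dimension at least
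$$
\rho(g,r,d)-|\alpha^1|-\cdots-|\alpha^n|.
$$
Here $\rho(g,r,d):=g-(r+1)(g-d+r)$ and $|\alpha|$ is the sum of the entries of $\alpha$. We call $[C,q_1,\ldots,q_n]$ \emph{Brill-Noether general} if, for all $r,d,\alpha^1,\ldots,\alpha^n$, this variety is empty or has exactly this dimension.

Eisenbud and Harris \cite{EH1}, \cite{EH2} proved that in characteristic zero each of these conditions holds on a dense open subset of $\cM_{g,n}$. For $n\leq 1$ finitely many conditions suffice. For $n\geq 2$ they do not: in genus one, $[C,q_1,q_2]$ is Brill-Noether general precisely when $q_1-q_2$ is not torsion. One thus has to remove countably many subvarieties from $\cM_{g,n}$, and it is not clear that a single point defined over $\Qb$ remains.

Following Lazarsfeld's work on $K3$ surfaces \cite{La}, explicit unpointed examples were given by Treibich \cite{Tr} (see also \cite{Se}) and by Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS}. Farkas and Tarasca \cite{FT} settled the case $n=1$ by means of a general Du Val curve, and the case $n=2$ by means of curves on elliptic ruled surfaces. For $n\geq 3$ we know of no example over a number field in the literature. The aim of this paper is to show that Du Val curves provide examples for every $n$.

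\vskip 4pt

Let $p_1,\ldots,p_9$ be distinct points on a smooth plane cubic and let $S$ be the blow-up of $\PP^2$ at these points, with exceptional curves $E_1,\ldots,E_9$. We write $J\in|-K_S|$ for the strict transform of the cubic, and set
$$
\eta:=\OO_J(J)\in \Pic^0(J), \qquad L_g:=|gJ+E_9|.
$$
A \emph{Du Val curve} of genus $g$ is an integral curve $C\in L_g$. Its plane model has degree $3g$, with multiplicity $g$ at $p_1,\ldots,p_8$ and $g-1$ at $p_9$. One has $J^2=0$, $C\cdot J=1$ and $C^2=2g-1$. In particular $C$ meets $J$ at a single point $p$, which is smooth on $C$, and we call $[C,p]$ a \emph{pointed Du Val curve}. The order $\ord(\eta)$ is allowed to be infinite.

Fix a prime $\ell$, an embedding $\Qb\subset \Ql$, and the valuation $v$ with $v(\ell)=1$. Suppose that a pointed curve $[C,p]$ over $\Ql$ is given with a model which is smooth along the section $p$, and let $t$ be a local equation of this section. We put $v(q,p):=v(t(q))$ if $q\in C(\Ql)$ has the same reduction as $p$, and $v(q,p):=0$ otherwise. For a Du Val curve over $\Qb$, we say that $\ell$ is \emph{good} if after reduction the cubic stays smooth, the nine points stay distinct, $\eta$ has order greater than $g$, and $C\subset S$ stays geometrically integral. If $\ord(\eta)>g$, all but finitely many primes are good.

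\begin{thm}\label{main1}
Let $[C,p]$ be any smooth pointed Du Val curve of genus $g$ over $\Qb$ with $\ord(\eta)>g$. For every prime $\ell$ there is a neighbourhood $\Delta\subset C(\Ql)$ of $p$ such that $[C,q_1,\ldots,q_n]$ is Brill-Noether general for every $n$ and all distinct points $q_1,\ldots,q_n\in \Delta$. If $\ell>g$ is good, one can take
$$
\Delta=\Bigl\{q: v(q,p)>\frac{1}{\ell-g}\Bigr\}.
$$
\end{thm}

Thus, for a good prime $\ell\geq g+2$, it is enough to choose the marked points congruent to $p$ modulo $\ell$.

\begin{cor}\label{rational}
For every $g\geq 1$ there is a smooth curve of genus $g$ over $\QQ$ which carries Brill-Noether general $n$-tuples of algebraic points for all $n$. For $n\leq g+1$, the curve and all the marked points can be taken to be defined over $\QQ$.
\end{cor}

Some bound on $n$ is to be expected in the last assertion. By \cite{CHM}, the weak Lang Conjecture implies that the number of rational points on a curve of genus $g\geq 2$ over $\QQ$ is bounded in terms of $g$.

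\vskip 4pt

The first step towards Theorem \ref{main1} is a sharp form of \cite{FT} Theorem 1.

\begin{thm}\label{main2}
Over an algebraically closed field of any characteristic, a smooth pointed Du Val curve $[C,p]$ of genus $g$ is Brill-Noether general if and only if $\ord(\eta)>g$.
\end{thm}

In \cite{FT} the characteristic is zero, $\eta$ has infinite order, $S$ contains no $(-2)$-curves, and $C$ is a \emph{general} member of $L_g$. It is also shown there that Du Val pencils avoid the divisorial components of the pointed Brill-Noether loci, which does not exclude components of higher codimension. The unpointed statement for every smooth member of $L_g$, with general $p_1,\ldots,p_9$, is in \cite{ABFS} Section 4. The necessity of the condition on $\eta$ is known, see \cite{ABFS}, \cite{Ar}; for the curves with small $\ord(\eta)$ we refer to \cite{FFR}.

\subsection*{Ramification in an $\ell$-adic disc}
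The second step applies to arbitrary curves.

\begin{thm}\label{main3}
Let $[C,p]$ be a smooth pointed curve of genus $g\geq 1$ over $\Ql$.
\begin{enumerate}
\item[(i)] The curve $[C,p]$ is Brill-Noether general if and only if $p$ has a neighbourhood $\Delta\subset C(\Ql)$ such that
\begin{equation}\label{disc}
\sum_{q\in \Delta} w(V,q)\leq \rho(g,r,d)\quad \mbox{ for all } r,d \mbox{ and all } (L,V)\in G^r_d(C).
\end{equation}
In this case $[C,q_1,\ldots,q_n]$ is Brill-Noether general for all distinct $q_1,\ldots,q_n\in\Delta$.
\item[(ii)] If $\ell>g$ and $[C,p]$ has smooth Brill-Noether general reduction, then \eqref{disc} holds for $\Delta=\{q: v(q,p)>1/(\ell-g)\}$.
\item[(iii)] For all $\ell>g$ there exist a curve as in {\rm (ii)} and a point $q$ with $v(q,p)=1/(\ell-g)$, such that $[C,p,q]$ is not Brill-Noether general.
\end{enumerate}
\end{thm}

\begin{cor}\label{dense}
For all $g,n\geq 1$, the Brill-Noether general pointed curves defined over $\Qb$ are Zariski dense in $\cM_{g,n}$.
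\end{cor}

For fixed $r$ and $d$, a disc satisfying \eqref{disc} exists by the usual argument of letting the marked points collide. The content of Theorem \ref{main3} is that one disc serves for all $r$ and $d$. This is false in the complex topology, see Remark \ref{complex}. To prove it, we write the sections of $L$ near $p$ as the images of polynomials under a differential operator which is $\ell$-adically close to the identity. Such an operator does not change the number of zeros of a Wronskian, whatever its size, and for polynomials this number is bounded by the degree.

The operator is modelled on Sato's dressing operator for the KP hierarchy, see \cite{SW}. The Wronskian estimate rests on the non-archimedean lemma on the logarithmic derivative, used as in \cite{DR}. The idea of escaping from countably many subvarieties through an $\ell$-adic open set appears in the work of Maulik and Poonen \cite{MP} on N\'eron-Severi groups.

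\section{Pointed Du Val curves and Lazarsfeld-Mukai bundles}\label{sect1}

In this section the ground field is algebraically closed, of any characteristic. For a set $A\subset \NN=\{0,1,\ldots\}$ with $N$ elements, put $w(A):=\sum_{a\in A}a-\binom N2$. If $B\subset A$ has $m$ elements, then comparison with the $m$ largest elements of $A$ gives
\begin{equation}\label{subset}
w(B)\leq m(N-m)+w(A).
\end{equation}
For $c\geq 0$, the set $A^{[c]}:=\{0,\ldots,c-1\}\cup (A+c)$ satisfies $w(A^{[c]})=w(A)$.

Given $N$ power series in $t$, we denote by $\pi_A$ the minor formed by their coefficients of $t^a$, $a\in A$. Suppose the series are linearly independent over a field, and let $A_0$ be the set of vanishing orders of their span. Then $\pi_{A_0}\neq 0$, and $\pi_A\neq 0$ forces $A\geq A_0$ term by term. Hence $w(A_0)\leq g$ if and only if $\pi_A\neq 0$ for some $A$ with $w(A)\leq g$.

We first reduce the dimension statement to a non-existence statement, by an argument in the spirit of \cite{FHL}.

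\begin{lem}\label{dimension}
For $n\geq 1$, a smooth pointed curve $[C,q_1,\ldots,q_n]$ is Brill-Noether general if and only if $\sum_i w(V,q_i)\leq \rho(g,r,d)$ for all $r,d$ and all $(L,V)\in G^r_d(C)$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. For an irreducible closed subset $Z\subset G^r_d(C)$, let $w_Z$ be the value of $\sum_i w(V,q_i)$ at a general point of $Z$. It suffices to prove that $\dim Z+w_Z\leq \rho(g,r,d)$. We use induction on $\dim Z$, the case of a point being the hypothesis.

Let $\dim Z>0$ and let $A$ be the set of vanishing orders at $q_1$ of a general series in $Z$. The locus $Z'\subset Z$ where the vanishing orders at $q_1$ differ from $A$ is locally given by the single equation $\pi_A=0$. If $Z'\neq\emptyset$, its components have dimension $\dim Z-1$ and general weight at least $w_Z+1$, and we conclude by induction.

Suppose that $Z'=\emptyset$. Choose a non-constant map from a smooth projective curve $T$ to $Z$, given by a line bundle $\cL$ on $C\times T$ and a bundle of sections $\cV$ of rank $r+1$ on $T$. Write $\cL_x:=\cL_{|\{x\}\times T}$ and normalize $\cL$ so that $\cL_{q_1}$ is trivial. The vanishing orders at $q_1$ are constant, so they define a filtration of $\cV$ with trivial line bundles as quotients. Thus $\det\cV\cong \OO_T$. For general $x_0,\ldots,x_r\in C$, the determinant of the evaluation map $\cV\to\bigoplus \cL_{x_i}$ is a non-zero section of the degree zero bundle $\bigotimes\cL_{x_i}$, which is therefore trivial. It follows that $x\mapsto \cL_x$ is constant, and by the seesaw principle $\cL$ is the pull-back of a line bundle $L$ on $C$. Now $\cV$ is a subbundle of $H^0(C,L)\otimes\OO_T$ with trivial determinant, hence it is constant. This contradicts the choice of $T$.
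\end{proof}

Let $C$ be an integral projective curve of arithmetic genus $g$, and let $M$ be a torsion-free sheaf of rank one with $\chi(M)=g$. A non-zero map $M\to\omega_C$ would be injective, whereas $\chi(\omega_C)=g-1$. Hence $H^1(C,M)=0$ and $h^0(C,M)=g$.

\begin{df}
Let $p$ be a smooth point of $C$. We say that $[C,p]$ has \emph{property} (W) if $w\bigl(H^0(C,M),p\bigr)\leq g$ for every torsion-free sheaf $M$ of rank one with $\chi(M)=g$.
\end{df}

Given $r$ and $d$, we shall choose $e\geq 0$ such that $c:=d+e-(2g-1)\geq 0$, and set $m:=r+1$ and $N:=g+c$. Then
\begin{equation}\label{rho}
m(N-m)+g=\rho(g,r,d)+me.
\end{equation}

\begin{lem}\label{propW}
A smooth pointed curve $[C,p]$ is Brill-Noether general if and only if it has property {\rm (W)}. In particular, such curves form an open subset of $\cM_{g,1}$.
\end{lem}

\begin{proof}
Since $\rho(g,g-1,2g-1)=g$, property (W) is necessary. Conversely, let $(L,V)\in G^r_d(C)$, put $M:=L((2g-1-d)p)$, and let $A$ be the set of vanishing orders of $H^0(C,M)$ at $p$. As $H^1(C,M)=0$, the vanishing orders of the complete series of $M(cp)=L(ep)$ form the set $A^{[c]}$. Regarded as a space of sections of $L(ep)$, the space $V$ has weight $w(V,p)+me$ at $p$. By \eqref{subset} and \eqref{rho} we get $w(V,p)\leq\rho(g,r,d)$, and Lemma \ref{dimension} applies. Openness follows from the properness of the universal Picard variety over $\cM_{g,1}$.
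\end{proof}

We now adapt the method of \cite{La}, which was used for unpointed Du Val curves in \cite{ABFS}. Since $\OO_C(J)=\OO_C(p)$, the vanishing order of a section at $p$ can be recorded by a twist on the surface.

\begin{prop}\label{duval}
If $\ord(\eta)>g$, every pointed Du Val curve of genus $g$, smooth or not, has property {\rm (W)}.
\end{prop}

\begin{proof}
Suppose that $M$ violates (W). List the vanishing orders of $H^0(C,M)$ at $p$ in decreasing order $a_1>\cdots>a_g$, and put $\lambda_i:=a_i-(g-i)$. Then $\lambda_1\geq\cdots\geq\lambda_g\geq 0$ and $\sum\lambda_i>g$. Let $m$ be minimal with $\lambda_1+\cdots+\lambda_m>g$. Then $\lambda_m\geq 1$, so for $m\geq 2$
$$
a_1-a_m=\lambda_1-\lambda_m+m-1\leq\lambda_1+m-2\leq \lambda_1+\cdots+\lambda_{m-1}\leq g.
$$
Consequently the line bundles $\eta^{a_1},\ldots,\eta^{a_m}$ are pairwise non-isomorphic.

A section of $M$ vanishing to order exactly $a_i$ at $p$ gives a map $\OO_S(a_iJ)\to M$ which is surjective at $p$. Adding these maps for $i\leq m$, we obtain an exact sequence
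\begin{equation}\label{LM}
0\longrightarrow \cF\longrightarrow \bigoplus_{i=1}^m\OO_S(a_iJ)\longrightarrow M'\longrightarrow 0,
\end{equation}
where $M'\subset M$ is torsion-free of rank one on $C$ and $\chi(M')\leq g$. Since $M'$ has depth one at the points of $C$, the sheaf $\cF$ is locally free.

We claim that $\cF_{|J}$ is stable. The sequence \eqref{LM} remains exact on $J$, so $\cF_{|J}$ is the kernel of a map $\bigoplus\eta^{a_i}\to\OO_p$ which is non-zero on every summand. It has degree $-1$. The summands being pairwise non-isomorphic of degree zero, a non-zero subsheaf of $\bigoplus \eta^{a_i}$ of non-negative degree is the sum of some of them, and so does not lie in $\cF_{|J}$. Hence every non-zero subsheaf of $\cF_{|J}$ has degree at most $-1$, which proves the claim.

A non-zero map $\cF\to\cF(-J)$ would give, for some $j\geq 1$, a map $\cF\to\cF(-jJ)$ which is non-zero on $J$. By stability it would be an isomorphism on $J$, and its determinant would be a non-zero section of $\OO_S(-mjJ)$. This is impossible, so $\Hom(\cF,\cF(-J))=0$. Thus $\End(\cF)$ injects into the one-dimensional space $\End(\cF_{|J})$, and $\Ext^2(\cF,\cF)=0$ by Serre duality. Therefore $\chi(\cF,\cF)\leq 1$.

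On the other hand, Riemann-Roch and Serre duality give $\chi(\OO_S(aJ))=1$ for all $a$, as well as $\chi(M',M')=-C^2=1-2g$ and
$$
\chi(\OO_S(aJ),M')=\chi(M')-a,\qquad \chi(M',\OO_S(aJ))=\chi(M')-a-1.
$$
Using \eqref{LM} and $a_i-g=\lambda_i-i$, we find
$$
\chi(\cF,\cF)=m^2+m+2\sum_{i=1}^m\bigl(a_i-\chi(M')\bigr)+1-2g\geq 1+2\Bigl(\sum_{i=1}^m\lambda_i-g\Bigr)\geq 3,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\ord(\eta)>g$, apply Proposition \ref{duval} and Lemma \ref{propW}. Suppose that $k:=\ord(\eta)\leq g$. The sequences
$$0\longrightarrow\OO_S((a-1)J)\longrightarrow\OO_S(aJ)\longrightarrow\eta^a\longrightarrow 0$$
show that $H^1(S,\OO_S((k-1)J))=0$, so $\OO_S(kJ)$ has a section vanishing nowhere on $J$. Restricting it to $C$ gives $h^0(C,\OO_C(kp))\geq 2$. Thus $|gp|$ contains a pencil of weight at least $g-1>\rho(g,1,g)$ at $p$.
\end{proof}

\section{Zeros of Wronskians in an \texorpdfstring{$\ell$}{l}-adic disc}\label{sect2}

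Let $F\subset\Ql$ be a finite extension of $\QQ_\ell$ with ring of integers $R$, and write $|x|=\ell^{-v(x)}$. We fix $g\geq 1$ and set
$$
\kappa:=\frac{1}{\ell-g}\ \mbox{ if } \ell>g,\qquad \kappa:=g\ \mbox{ if } \ell\leq g.
$$
This constant is chosen so that
\begin{equation}\label{legendre}
v\bigl((g+j)!\bigr)\leq \kappa j\quad\mbox{ for all } j\geq 1.
\end{equation}
Indeed, by Legendre's formula the left side is at most $(g+j-1)/(\ell-1)\leq gj$. If $\ell>g$, the left side vanishes for $j<\ell-g$, while $(g+j-1)/(\ell-1)\leq j/(\ell-g)$ for $j\geq\ell-g$.

The goal of this section is the following estimate, in which the disc depends neither on $m$ nor on $N$.

\begin{prop}\label{wronski}
Let $h_1,\ldots,h_N\in R[[t]]$ and let $s\geq 0$ be an integer. Assume that $v(\pi_A)\leq s$ for some $A$ with $w(A)\leq g$. Then the Wronskian of any $m$ linearly independent elements of the $F$-span of $h_1,\ldots,h_N$ has at most $m(N-m)+g$ zeros, counted with multiplicity, in the disc $\{t\in\Ql: v(t)>s+\kappa\}$.
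\end{prop}

We use the Euler operator $\theta:=t\frac{d}{dt}$. Let us call an operator on $F[[t]]$ \emph{admissible} if it has the form
$$
U=\sum_{j\geq 0}t^j\phi_j(\theta),\qquad \mbox{where } \phi_0=1 \mbox{ and } (g+j)!\,\phi_j\in R[x] \mbox{ for } j\geq 1.
$$
Thus $U(t^a)=\sum_j\phi_j(a)t^{a+j}$. Such an operator preserves the order of vanishing at $t=0$, so it is injective.

\begin{lem}\label{dressing}
Let $A\subset\NN$ be a non-empty finite set with $w(A)\leq g$, and let $H\subset F[[t]]$ be spanned by series
$$
h_a=t^a+\sum_{b\notin A}c_{ba}t^b\quad (a\in A),\qquad c_{ba}\in R.
$$
Then $H=U(H_0)$, where $U$ is admissible and $H_0$ is spanned by polynomials $P_a$ of degree $a$, one for each $a\in A$.
\end{lem}

\begin{proof}
Let $P_a$ be the sum of the terms of $h_a$ of degree at most $a$. Put $\gamma_{ba}:=c_{ba}$ if $a\in A$, $b\notin A$ and $b>a$, and $\gamma_{ba}:=0$ otherwise. Define an operator on $F[[t]]$ by
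$$
\Gamma\Bigl(\sum_a x_at^a\Bigr):=\sum_{a,b}\gamma_{ba}x_at^b.
$$
Then $\Gamma^2=0$ and $(1+\Gamma)P_a=h_a$.

Let $a_-:=\min(\NN\setminus A)$ and $a_+:=\max A$. We have $-1\leq a_+-a_-\leq g$. This is clear if $A=\{0,\ldots,N-1\}$, where $N:=\#A$. Otherwise $a_+$ contributes $a_+-N+1$ to $w(A)$, and each of the other $N-a_--1$ elements of $A$ above $a_-$ contributes at least $1$. Hence for $j\geq 1$ the set
$$
I_j:=\{a\in\NN: a_--j\leq a\leq a_+\}
$$
is a non-empty set of at most $g+j+1$ consecutive integers.

Starting from $\phi_0=1$, let $\phi_j$ be the polynomial of degree less than $\#I_j$ such that
\begin{equation}\label{recursion}
\phi_j(a)=\sum_{i=0}^{j-1}\gamma_{a+j,a+i}\,\phi_i(a)\quad\mbox{ for all } a\in I_j.
\end{equation}
Suppose that $\phi_0,\ldots,\phi_{j-1}$ map $\mathbb Z$ to $R$. Then the values \eqref{recursion} lie in $R$. By Newton's interpolation formula, $\phi_j$ is an $R$-linear combination of the polynomials $\binom{x-\min I_j}{k}$ with $k\leq g+j$. Therefore $\phi_j$ also maps $\mathbb Z$ to $R$, and $(g+j)!\,\phi_j\in R[x]$. By induction, $U:=\sum t^j\phi_j(\theta)$ is admissible.

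For $j\geq 1$, the coefficient of $t^{a+j}$ in $(1-\Gamma)U(t^a)$ is the difference of the two sides of \eqref{recursion}. It vanishes whenever $a\leq a_+$ and $a+j\geq a_-$. So for $f\in H_0$, the series $(1-\Gamma)Uf-f$ is a polynomial of degree less than $a_-$. All such polynomials lie in $H_0$, because $P_a=t^a$ for $a<a_-$. Hence $(1-\Gamma)U(H_0)\subset H_0$, that is, $U(H_0)\subset(1+\Gamma)H_0=H$. Equality holds since $U$ is injective.
\end{proof}

Fix a real number $0<\tau<\ell^{-\kappa}$ and consider the Gauss norm $\|\sum x_at^a\|:=\max_a|x_a|\tau^a$. By the Weierstrass preparation theorem, the number of zeros in the disc $|t|\leq\tau$ of a non-zero series converging there is the largest index $a$ at which the maximum is attained. In particular, this number is unchanged if one adds a convergent series of strictly smaller norm. For a row vector $\mathbf f=(f_1,\ldots,f_m)$ of power series, put
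$$
W(\mathbf f):=\det\bigl(\mathbf f,\theta\mathbf f,\ldots,\theta^{m-1}\mathbf f\bigr).
$$
This is $t^{\binom m2}$ times the ordinary Wronskian.

\begin{lem}\label{stability}
If $f_1,\ldots,f_m\in F[t]$ are linearly independent and $U$ is admissible, then
$$\|W(U\mathbf f)-W(\mathbf f)\|<\|W(\mathbf f)\|.$$
\end{lem}

\begin{proof}
The Gauss norm extends to an absolute value on $F(t)$; let $\mathfrak o$ be its valuation ring. For a polynomial $y$ one has $\|\theta y\|\leq\|y\|$. Hence $\theta y/y\in\mathfrak o$ for every $y\in F(t)^*$, and $\theta(\mathfrak o)\subset\mathfrak o$. Define operators by $D_0:=1$ and
$$
D_i:=\Bigl(\theta-\frac{\theta y_i}{y_i}\Bigr)D_{i-1},\qquad y_i:=D_{i-1}f_i.
$$
Inductively, the kernel of $D_{i-1}$ is spanned by $f_1,\ldots,f_{i-1}$, so $y_i\neq 0$. The operator $D_m$ is monic of order $m$ in $\theta$, has coefficients in $\mathfrak o$, and annihilates $\mathbf f$. It follows that the $\mathfrak o$-module generated by $\mathbf f,\ldots,\theta^{m-1}\mathbf f$ is stable under $\theta$, and so contains $\theta^k\mathbf f$ for every $k$. Thus
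\begin{equation}\label{logder}
\bigl\|\det\bigl(\theta^{k_0}\mathbf f,\ldots,\theta^{k_{m-1}}\mathbf f\bigr)\bigr\|\leq\|W(\mathbf f)\|\quad\mbox{ for all } k_0,\ldots,k_{m-1}\geq 0.
\end{equation}

Since $\theta^iU=\sum_jt^j(\theta+j)^i\phi_j(\theta)$, multilinearity gives
$$
W(U\mathbf f)=\sum_{j_0,\ldots,j_{m-1}\geq 0}t^{j_0+\cdots+j_{m-1}}\det\Bigl((\theta+j_i)^i\phi_{j_i}(\theta)\,\mathbf f\Bigr)_{0\leq i<m}.
$$
The term with all $j_i=0$ is $W(\mathbf f)\neq 0$. By \eqref{legendre}, the coefficients of $(x+j)^i\phi_j(x)$ have absolute value at most $\ell^{\kappa j}$. By \eqref{logder}, the general term therefore has norm at most
$$(\tau\ell^\kappa)^{j_0+\cdots+j_{m-1}}\|W(\mathbf f)\|.$$
As $\tau\ell^\kappa<1$, the sum converges and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wronski}]
The substitution $t\mapsto\ell^st$ multiplies each minor $\pi_A$ by $\ell^{sw(A)}$, up to a common factor which we ignore. After it, all minors with $w(A)>g$ have valuation at least $s(g+1)$, while some minor with $w(A)\leq g$ has valuation at most $s(g+1)$. So the least valuation of all the minors is attained at a set $A$ with $w(A)\leq g$. By Cramer's rule, the span $H$ of the new series has a basis as in Lemma \ref{dressing}, and we have to count zeros in the disc $v(t)>\kappa$.

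Write $H=U(H_0)$. An $m$-dimensional subspace of $H$ has a basis $U\mathbf f$, where the polynomials $f_i\in H_0$ have distinct degrees, forming a subset $B\subset A$. The polynomial $W(\mathbf f)$ has degree at most $\sum_{b\in B}b$. By Lemma \ref{stability}, the series $W(U\mathbf f)$ has as many zeros as $W(\mathbf f)$ in the disc $|t|\leq\tau$, for every $\tau<\ell^{-\kappa}$. Dividing by $t^{\binom m2}$, we see that the ordinary Wronskian has at most $w(B)$ zeros with $v(t)>\kappa$. We conclude by \eqref{subset}.
\end{proof}

\section{Brill-Noether general pointed curves over number fields}\label{sect3}

Let $[C,p]$ be a smooth pointed curve of genus $g$ defined over $F$. By an \emph{integral model} we mean a flat projective $R$-scheme $\cC$ with generic fibre $C$, whose special fibre $C_0$ is geometrically integral and is smooth at the reduction $p_0$ of $p$. These conditions are preserved by finite extensions of $F$.

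Integral models always exist. Start with a regular projective model, and contract all the components of the special fibre which do not meet the section $p$. By \cite{BLR} \S 6.7, Theorem 1, the result is a normal projective model. Its special fibre is irreducible, has no embedded points, and has a smooth rational point. Hence it is geometrically integral.

If $t$ is a local equation of the section $p$, then $\widehat{\OO}_{\cC,p_0}=R[[t]]$, and $t$ identifies the points of $C(\Ql)$ reducing to $p_0$ with the disc $v(t)>0$.

\begin{prop}\label{model}
Let $\cC$ be an integral model of $[C,p]$.
\begin{enumerate}
\item[(a)] If $[C,p]$ has property {\rm (W)} over $\Ql$, there is an integer $s\geq 0$ such that \eqref{disc} holds for $\Delta=\{q: v(q,p)>s+\kappa\}$.
\item[(b)] If $[C_0,p_0]$ has property {\rm (W)} over $\Fl$, the same holds with $s=0$.
\end{enumerate}
\end{prop}

\begin{proof}
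We first choose $s$. Let $\mathcal H$ be the Hilbert scheme of subschemes of length $g$ of $\cC/R$ and let $\mathcal I$ be the universal ideal sheaf. The sheaf $\cN:=\mathcal I((3g-1)p)$ is flat over $\mathcal H$, and its fibres are torsion-free of rank one with $\chi=g$. Therefore $\cN$ is invertible along the section $p$. Since $H^1$ vanishes on the fibres, the direct image of $\cN$ on $\mathcal H$ is locally free of rank $g$ and commutes with base change.

Cover $\mathcal H$ by finitely many affine open sets $\Spec \Lambda$, over each of which this direct image is free and $\cN$ is trivial on the formal neighbourhood of $p$. A basis of sections gives $g$ series in $\Lambda[[t]]$. Let $\mathfrak a\subset\Lambda$ be the ideal generated by their minors $\pi_A$ with $w(A)\leq g$. In case (a) the ideal $\mathfrak a$ has no zero over $\Ql$, so it contains a power $\ell^s$; we take the same $s$ for all the open sets. In case (b) it has no zero over $\Fl$, and we take $s=0$. In both cases, at each point of $\mathcal H$ with values in the integers of a finite extension of $F$, some $\pi_A$ with $w(A)\leq g$ has valuation at most $s$.

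Now let $(L,V)\in G^r_d(C)(\Ql)$, and let $e,c,m,N$ be as in \eqref{rho}. Write $L=\OO_C((d+g)p-Z)$ with $Z$ effective of degree $g$. After enlarging $F$, which does not affect $s$, we may assume that $Z$ and $V$ are defined over $F$. The closure of $Z$ is an $R$-point of $\mathcal H$. The corresponding sheaf $\cN_Z$ on $\cC$ is such that $\cN_Z(cp)$ has generic fibre $L(ep)$. As $H^1(\cC,\cN_Z)=0$, we have an exact sequence
$$
0\longrightarrow H^0(\cC,\cN_Z)\longrightarrow H^0(\cC,\cN_Z(cp))\longrightarrow t^{-c}R[[t]]/R[[t]]\longrightarrow 0.
$$
Multiplying by $t^c$, we represent a basis of the middle term by series $h_1,\ldots,h_N\in R[[t]]$. The first $c$ of them are $t^i+O(t^c)$ for $0\leq i<c$, and the others are $t^c$ times the chosen basis of $H^0(\cC,\cN_Z)$. Their minor indexed by $A^{[c]}$ equals $\pi_A$. So Proposition \ref{wronski} applies, and the Wronskian of $V\subset H^0(C,L(ep))$ has at most $m(N-m)+g$ zeros in $\Delta$.

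A change of trivialization multiplies the Wronskian by a unit of $R[[t]]$. Since $F$ has characteristic zero, the Wronskian therefore vanishes to order $w(V,q)$ at $q\in\Delta\setminus\{p\}$, and to order $w(V,p)+me$ at $p$. In view of \eqref{rho}, this is inequality \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, parts {\rm (i)} and {\rm (ii)}]
The curve $[C,p]$ is defined over a finite extension of $\QQ_\ell$. If it is Brill-Noether general, Lemma \ref{propW} and Proposition \ref{model}(a) give a disc satisfying \eqref{disc}. Conversely, if \eqref{disc} holds, then by Lemma \ref{dimension} every tuple of distinct points of $\Delta$ is Brill-Noether general, and in particular so is $[C,p]$. Part (ii) follows from Lemma \ref{propW} and Proposition \ref{model}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion follows from Theorem \ref{main2} and Theorem \ref{main3}(i). If $\ell$ is good, let $\cC$ be the closure of $C$ in the blow-up of $\PP^2_R$ along the nine sections, for a suitable $R$. Its special fibre is a Du Val curve of genus $g$ whose marked point is the reduction of $p$. Thus $\cC$ is an integral model. By Proposition \ref{duval} in characteristic $\ell$, its special fibre has property (W), and Proposition \ref{model}(b) applies.
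\end{proof}

Brill-Noether generality is unaffected by an extension of algebraically closed fields. So for algebraic points of $\Delta$ the conclusion holds over $\Qb$, and hence over $\mathbb C$. Note also that $\Delta$ contains infinitely many algebraic points, because $\Qb$ is dense in $\Ql$.

\begin{proof}[Proof of Corollary \ref{rational}]
On the cubic $y^2=x^3+17$, the point $P=(-2,3)$ has infinite order, see \cite{ABFS} Section 5. Put $p_i:=iP$ for $i=1,\ldots,9$. Then $\eta$ corresponds to $-45P$ and has infinite order. An irreducible curve on $S$ disjoint from $J$ would have multiplicities $\nu_i\geq 0$ at the $p_i$, not all zero, with $\sum i\nu_iP=0$. So there is no such curve, and the nine points are general in the sense of \cite{ABFS}. By \cite{ABFS} Lemma 2.4, a general member of $L_g$ is smooth and irreducible. Choose such a member $C$ defined over $\QQ$. The point $p$ is rational, and the first assertion follows from Theorem \ref{main1}.

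For the second assertion it suffices, by Lemma \ref{dimension}, to treat $n=g+1$. Choose a good prime $\ell\geq g+2$ at which $C$ has smooth reduction. Infinitely many points of $C(\QQ_\ell)$ are congruent to $p$ modulo $\ell$. Among them we choose distinct points $x_1,\ldots,x_g$, different from $p$ and off the exceptional curves, with $H^0(C,\omega_C(-x_1-\cdots-x_g))=0$. The system $L_g$ cuts out on $C$ the series $|\omega_C(p)|=p+|\omega_C|$. Hence $C$ is the only member of the $g$-dimensional system $L_g$ through $x_1,\ldots,x_g$.

Take points $q_i\in S(\QQ)$ which are $\ell$-adically close enough to the $x_i$. Then there is a unique member $C'\in L_g$ through $q_1,\ldots,q_g$. It is defined over $\QQ$, and it has the same reduction as $C$, because its equation depends continuously on the $q_i$. So $C'$ is smooth, $\ell$ is good for $C'$, and $v(q_i,p)\geq 1>1/(\ell-g)$. By Theorem \ref{main1}, the curve $[C',p,q_1,\ldots,q_g]$ is Brill-Noether general.
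\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
By Lemma \ref{propW} and Corollary \ref{rational}, the Brill-Noether general curves $[C,p]$ over $\Qb$ form a dense open subset of $\cM_{g,1}$. For each of them, Theorem \ref{main3}(i) gives an infinite subset of $C(\Qb)$ all of whose $n$-tuples of distinct points are Brill-Noether general. These tuples are Zariski dense in $C^n$.
\end{proof}

\subsection{The radius is optimal}
We shall see that pencils already account for the constant $\kappa=1/(\ell-g)$. They lead to the zeros of an $\ell$-adic abelian integral, which we locate by a Newton polygon computation as in \cite{Co}.

\begin{proof}[Proof of Theorem \ref{main3}, part {\rm (iii)}]
Consider the following condition on a stable pointed curve of genus $g$ over $\Fl$, with local parameter $t$ at the marked point: no non-zero section $\sum_{k\geq 1} c_kt^{k-1}dt$ of the dualizing sheaf has
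$$c_1=\cdots=c_{g-1}=c_\ell=0.$$
This condition is open. It does not depend on $t$, since $c_\ell=0$ means that the image of the section under the Cartier operator vanishes at the point. It holds for a general $g$-nodal rational curve. Indeed, such a curve has the basis of differentials $d\log\bigl((1-a_it)/(1-b_it)\bigr)$, and the determinant of the matrix $(b_i^k-a_i^k)$, where $k\in\{1,\ldots,g-1,\ell\}$, is a non-zero polynomial in the $a_i$ and $b_i$.

A general pointed curve over $\Fl$ is Brill-Noether general, by \cite{Os} and Lemma \ref{propW}. As $\overline{\cM}_{g,1}$ is irreducible, some smooth pointed curve over a finite field has both properties. Lift it to a smooth pointed curve over some $R$, with generic fibre $[C,p]$. The reduction of $p$ is not a Weierstrass point, so the regular differentials have a basis
$$\omega_j=(t^{j-1}+O(t^g))\,dt,\qquad j=1,\ldots,g,$$
with coefficients in $R$. Let $u_j(t):=\int_0^t\omega_j$. Then
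$$
u_g=\sum_{k\geq g}\frac{c_k}{k}t^k,\qquad c_k\in R,\quad c_g=1,\quad c_\ell\in R^*.
$$
For $k>g$ we have $v(k)\leq v(k!)\leq\kappa(k-g)$ by \eqref{legendre}, with equality throughout for $k=\ell$. Hence the Gauss norm of $u_g$ for the radius $\ell^{-\kappa}$ is attained both at $k=g$ and at $k=\ell$. It follows that $u_g$, and any sufficiently small perturbation of it in this norm, has a zero with $v(t)=\kappa$.

The basis $\omega_j$ gives coordinates $z_1,\ldots,z_g$ on the Lie algebra of $\Pic^0(C)$. The logarithm of the formal group is an analytic isomorphism near the origin, and it sends the class of $q-p$ to $\bigl(u_j(t(q))\bigr)_j$. Since $h^0(C,\OO_C((g-1)p))=1$, the theta divisor
$$
\Theta:=\bigl\{\xi\in\Pic^0(C): H^0\bigl(C,\xi((g-1)p)\bigr)\neq 0\bigr\}
$$
is smooth at the origin. Its tangent hyperplane is given by the differential vanishing on $(g-1)p$, which is $\omega_g$. So near the origin $\Theta$ has an equation $z_g=\Phi(z_1,\ldots,z_{g-1})$, where $\Phi$ is a convergent series without constant or linear terms.

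Let $m$ be a large power of $\ell$. The classes $m(p-q)$ with $v(q,p)\geq\kappa$ then all lie in the neighbourhood where this equation is valid. Such a class belongs to $\Theta$ if and only if $t(q)$ is a zero of
$$
u_g+m^{-1}\Phi(-mu_1,\ldots,-mu_{g-1}).
$$
The second summand has Gauss norm $O(|m|)$. So for large $m$ there is a solution $q$ with $v(q,p)=\kappa$. Putting $d:=m+g-1$, we obtain an effective divisor $D$ such that $dp$ and $mq+D$ are linearly equivalent. These two divisors span a pencil $V$ with
$$
w(V,p)+w(V,q)\geq(d-1)+(m-1)=\rho(g,1,d)+1.
$$
Thus $[C,p,q]$ is not Brill-Noether general.
\end{proof}

\begin{rem}\label{complex}
For $g=1$ and $n=2$, Theorem \ref{main3}(ii) is the classical fact that the formal group of an elliptic curve has no non-zero torsion point with $v(t)>1/(\ell-1)$. Over $\mathbb C$ the torsion points are dense, and the same phenomenon occurs in every genus. For $d\geq 2g-1$, each ramification point $q\neq p$ of $|dp|$ gives a pencil as at the end of the last proof. As $d$ varies, these points are dense in $C(\mathbb C)$ by \cite{Ne}. So Theorem \ref{main3} has no archimedean analogue.
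\end{rem}

Our method needs all the marked points to lie in one disc, and it produces only $g+1$ rational ones. It leaves the following questions open.

\begin{prob}
Is the set of pointed curves which are not Brill-Noether general nowhere dense in $\cM_{g,n}(\Ql)$? For which $n>g+1$ is there a Brill-Noether general $n$-pointed curve of genus $g$ defined over $\QQ$?
\end{prob}

\end{document}
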